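\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\Fs}{\mathcal{F}_{\rm surf}^{\varphi,\gamma,q}}
\newcommand{\Areg}{\mathcal{A}_{\rm reg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}

\begin{document}

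\title[Geometric rigidity in variable domains]{A short proof of geometric rigidity in variable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric rigidity estimate in variable domains due to {\sc Friedrich, Kreutz, and Zemas} \cite{FKZ}. The thickened void set is a sublevel set of a smoothed distance function, and its volume and perimeter are both controlled by one application of the area formula. No local description of the boundary as a union of graphs is needed. The proof works in every dimension $d\ge2$, whereas the original one is limited to $d=2,3$. It also lowers two exponents in the estimate, and it allows the second fundamental form to be replaced by the mean curvature without topological assumptions.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of {\sc Liouville}, a smooth map on a connected open set whose gradient takes values in $SO(d)$ is a rigid motion. The quantitative form of this fact used in nonlinear elasticity is due to {\sc Friesecke, James, and M\"uller} \cite[Theorem 3.1]{FJM}. We need it only on cubes: for every open cube $Q\subset\R^d$, $d\ge2$, and every $y\in H^1(Q;\R^d)$ there is $R\in SO(d)$ with
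\begin{equation}\label{eq:FJM}
\int_Q|\nabla y-R|^2\dx\le C\int_Q\dist^2(\nabla y,SO(d))\dx\,,
\end{equation}
where, by scaling, $C$ depends only on $d$. The same inequality holds on bounded Lipschitz domains, with a constant depending on their shape.

\textbf{Background and motivation:} In models for material voids or strained films, the elastic body occupies a set $\Omega\setminus\overline E$ in which the void $E$ is an unknown. One then needs constants that are uniform in $E$. Since $E$ may cut the body into pieces, only piecewise rigidity can hold, as in the theorem of {\sc Chambolle, Giacomini, and Ponsiglione} \cite{CGP} for brittle materials. A quantitative result of this kind was proved by {\sc Friedrich, Kreutz, and Zemas} \cite[Theorem 2.1]{FKZ} for $d=2,3$ and for surface energies containing a curvature term. They used it to derive linearized models \cite{FKZ}, and later theories for rods and plates with voids \cite{FKZrods,FKZplates}.

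\textbf{The rigidity estimate:} Let the surface energy of $E$ be its anisotropic perimeter plus $\gamma\int_{\partial E\cap\Omega}|\bm A|^q\dH$, where $\bm A$ is the second fundamental form and $q\ge d-1$. The result provides a slightly larger \emph{thickened set}, whose perimeter is at most the surface energy of $E$, up to a factor close to one. Away from $\partial\Omega$, on each component of the complement of this set, every deformation satisfies a rigidity estimate with a constant independent of $E$. For small elastic energy, the constant for the symmetrized gradient is also independent of $\gamma$. The thickening cannot be omitted, see \cite[Example 2.6]{FKZ}.

We reprove this result in full, see Theorem \ref{thm:main}. The argument applies in all dimensions, a case left open in \cite[Remark 2.22]{FKZ}, and it needs only the mean curvature, see Corollary \ref{cor:mean}.

\textbf{Proof strategy and discussion:} We keep the plan of \cite{FKZ}: first thicken $E$, then cover the rest of the body by small cubes that avoid $E$. Both parts are carried out differently.

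The main difficulty is the sharp perimeter bound. In \cite{FKZ}, which contains the only earlier proof known to us, the thickened set is built cube by cube. This requires a lower bound for the energy in cubes meeting $\partial E$ and an approximate decomposition of $\partial E$ into graphs. For $d=3$, both come from the work of {\sc Simon} \cite{Simon}. The graphs are then covered by slabs, with a case distinction according to their position in the cube.

Here, we thicken $E$ along its normals instead. A point at distance $t$ from $E$, and not too close to $\partial\Omega$, has the form $p+t\nu_E(p)$ with $p\in\partial E\cap\Omega$, and the Jacobian of this parametrization is at most $(1+t|\bm A|)^{d-1}$. For $t\ll\gamma^{1/q}$, the integral of the Jacobian is essentially bounded by the surface energy, because $q\ge d-1$. The parametrization may be far from injective, but this does not matter for an upper bound. We let the width of the added layer decrease to zero at $\partial\Omega$, so that nothing has to be cut or glued there. The coarea formula then selects a smooth set with the required perimeter.

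For the rigidity estimates, we compare the rotations given by \eqref{eq:FJM} along chains of cubes, as in \cite[Section 4]{FJM} and \cite[Proposition 2.9]{FKZ}. The bound on the symmetrized gradient follows by linearizing these rotations rather than $\nabla y$. This removes the Lipschitz truncation and the harmonic replacement used in \cite{FKZ}. Apart from \eqref{eq:FJM}, on which \cite{FKZ} relies as well, we use only textbook results.

The individual tools are classical. Computing the volume of a tube through the normal map goes back to {\sc Steiner} and {\sc Weyl} \cite{Weyl}. Its use as an inequality without injectivity, and the passage to the mean curvature by the inequality of arithmetic and geometric means, are taken from {\sc Heintze and Karcher} \cite{HK} and {\sc Montiel and Ros} \cite{MR}. The choice of a level set follows the standard smooth approximation of sets of finite perimeter \cite[Theorem 3.42]{AFP}. In the context of voids, the closest idea is due to {\sc Santilli and Schmidt} \cite{SS}. They derive a plate theory from \eqref{eq:FJM} under a \emph{minimal droplet assumption}, which bounds the volume of tubular neighborhoods of the voids, and they verify this assumption under pointwise curvature bounds. Lemma \ref{lem:tube} below is an estimate of a similar type under an integral bound.

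\textbf{Organization of the paper and notation:} The result is stated in Subsection \ref{sec:statement} and proved in Subsections \ref{sec:proof}--\ref{sec:tube}. Appendix \ref{sec:app} records the standard facts that we use.

For $\Omega\subset\R^d$ open, $\Areg(\Omega)$ is the family of open sets $E\subset\Omega$ for which $\partial E\cap\Omega$ is a $(d-1)$-dimensional $C^2$-submanifold. Submanifolds may be empty or disconnected. We write $\nu_E$ for the outer unit normal and $\kappa_1,\dots,\kappa_{d-1}$ for the principal curvatures, i.e., the eigenvalues of the tangential differential of $\nu_E$. Thus $|\bm A|^2=\sum_i\kappa_i^2$, and $\bm H:=\sum_i\kappa_i$ is the mean curvature. The quantities $|\bm A|$, $|\bm H|$, and $\varphi(\nu_E)$, for a norm $\varphi$, do not depend on the sign of the normal, so they make sense even where $E$ lies on both sides of its boundary. Matrices carry the Frobenius norm, and $\sym(F):=\frac12(F+F^T)$. Open balls are denoted by $B_r(x)$ and the Hausdorff distance by $\dist_{\mathcal H}$. Generic constants $C$ depend only on $d$, and generic constants $C_\Omega$ only on $d$ and $\diam(\Omega)$.

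\section{The rigidity result in variable domains}

\subsection{Statement of the result}\label{sec:statement}

For a norm $\varphi$ on $\R^d$, $\gamma\in(0,1)$, and $q\in[d-1,+\infty)$, the surface energy of $E\in\Areg(\Omega)$ is
\begin{equation}\label{eq:energy}
\Fs(E):=\int_{\partial E\cap\Omega}\big(\varphi(\nu_E)+\gamma|\bm A|^q\big)\dH\in[0,+\infty]\,.
\end{equation}
Throughout, we fix $L=L(\varphi)\ge1$ such that $L^{-1}|\xi|\le\varphi(\xi)\le L|\xi|$ for all $\xi\in\R^d$.

\begin{theorem}[Geometric rigidity in variable domains]\label{thm:main}
Let $d\ge2$, $q\in[d-1,+\infty)$, $\gamma\in(0,1)$, let $\varphi$ be a norm on $\R^d$, and let $\tilde\Omega\subset\subset\Omega\subset\R^d$ be bounded open sets. Let
\[
0<\eta\le\eta_0:=\min\big\{2^{-d-1}L^{-1},\ \dist(\tilde\Omega,\partial\Omega)\big\}\,.
\]
There are constants $C_0=C_0(d,\varphi)$ and $C_\eta=C_\Omega\,\eta^{-12d}$ with the following property. Every $E\in\Areg(\Omega)$ is contained in an open set $E_{\eta,\gamma}\subset\Omega$ such that $\partial E_{\eta,\gamma}\cap\Omega$ is a $(d-1)$-dimensional $C^\infty$-submanifold and
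\begin{equation}\label{eq:set}
\begin{aligned}
{\rm(i)}\ \ &\Ld(E_{\eta,\gamma}\setminus E)\le\eta\gamma^{1/q}\Fs(E)\,,\qquad \dist_{\mathcal H}(E,E_{\eta,\gamma})\le\eta\gamma^{1/q}\,,\\
{\rm(ii)}\ \ &\int_{\partial E_{\eta,\gamma}\cap\Omega}\varphi(\nu_{E_{\eta,\gamma}})\dH\le(1+C_0\eta)\,\Fs(E)\,.
\end{aligned}
\end{equation}
Moreover, let $(\tilde\Omega_j)_j$ be the connected components of $\tilde\Omega\setminus\overline{E_{\eta,\gamma}}$. For every $y\in H^1(\Omega\setminus\overline E;\R^d)$ there are $R_j\in SO(d)$ and $b_j\in\R^d$ such that, with $\eps:=\int_{\Omega\setminus\overline E}\dist^2(\nabla y,SO(d))\dx$,
\begin{equation}\label{eq:rig}
\begin{aligned}
{\rm(i)}\ \ &\sum\nolimits_j\int_{\tilde\Omega_j}\big|\sym(R_j^T\nabla y-\Id)\big|^2\dx\le C_0\big(1+C_\eta\gamma^{-4d/q}\eps\big)\,\eps\,,\\
{\rm(ii)}\ \ &\sum\nolimits_j\int_{\tilde\Omega_j}\big|R_j^T\nabla y-\Id\big|^2\dx\le C_\eta\gamma^{-2d/q}\,\eps\,,\\
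{\rm(iii)}\ \ &\sum\nolimits_j\int_{\tilde\Omega_j}\big|y-(R_jx+b_j)\big|^2\dx\le C_\eta\gamma^{-2d/q}\,\eps\,.
\end{aligned}
\end{equation}
\end{theorem}

\begin{corollary}[Version with mean curvature]\label{cor:mean}
Theorem \ref{thm:main} remains true if $|\bm A|$ is replaced by $|\bm H|$ in \eqref{eq:energy}.
\end{corollary}

\begin{remark}[Comparison with the original statement]
In \cite[Theorem 2.1]{FKZ} one has $d=2,3$, the set $\partial E_{\eta,\gamma}\cap\Omega$ is a finite union of $C^2$-submanifolds, and the powers of $\gamma$ in \eqref{eq:rig}(i) and (iii) are $\gamma^{-5d/q}$ and $\gamma^{(2-4d)/q}$. Since $\gamma<1$ and $2d\le4d-2$, Theorem \ref{thm:main} contains that statement. A version with mean curvature is given in \cite[Remark 2.4]{FKZ} for $d=3$ and $q=2$. It rests on the Gauss--Bonnet theorem and therefore needs assumptions on the topology of $\partial E\cap\Omega$.
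\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The geometric part of the theorem is the following counterpart of \cite[Proposition 2.8]{FKZ}, which is proved in Subsection \ref{sec:thick}.

\begin{proposition}[Thickening of sets]\label{prop:thick}
In the setting of Theorem \ref{thm:main}, let $\rho:=\eta^3\gamma^{1/q}$. There is an open set $E_{\eta,\gamma}$ with $E\subset E_{\eta,\gamma}\subset\Omega$ such that $\partial E_{\eta,\gamma}\cap\Omega$ is a $(d-1)$-dimensional $C^\infty$-submanifold, \eqref{eq:set} holds, and
\begin{equation}\label{eq:room}
B_\rho(x)\subset\Omega\setminus\overline E\qquad\text{for all }x\in\tilde\Omega\setminus E_{\eta,\gamma}\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $E_{\eta,\gamma}$ from Proposition \ref{prop:thick}. It remains to show \eqref{eq:rig}. After a translation, $0\in\Omega$. For a pair $a=(R,b)\in\R^{d\times d}\times\R^d$ we put $|a|^2:=|R|^2+|b|^2$ and
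\[
f_a(x):=|\nabla y(x)-R|^2+|y(x)-Rx-b|^2\,.
\]
As $|x|\le\diam(\Omega)$ on $\Omega$, the triangle inequality gives, for any two pairs $a,a'$,
\begin{equation}\label{eq:triangle}
|a-a'|^2\le C_\Omega(f_a+f_{a'})\,,\qquad f_{a'}\le2f_a+C_\Omega|a-a'|^2\qquad\text{a.e.\ in }\Omega\setminus\overline E\,.
\end{equation}

\step{1}{Overlapping cubes} Let $h:=\rho/(2\sqrt d)<1$, and let $\mathcal Q$ consist of the open cubes $z+(-h,h)^d$, $z\in h\mathbb Z^d$, that meet $\tilde\Omega\setminus\overline{E_{\eta,\gamma}}$. They cover this set. They have diameter $\rho$, so they lie in $\Omega\setminus\overline E$ by \eqref{eq:room}. No point belongs to more than $2^d$ of them. Hence, with $\eps_Q:=\int_Q\dist^2(\nabla y,SO(d))\dx$,
\begin{equation}\label{eq:count}
\#\mathcal Q\le h^{-d}\Ld(\Omega)\,,\qquad\sum\nolimits_{Q\in\mathcal Q}\eps_Q\le2^d\eps\,.
\end{equation}
By \eqref{eq:FJM} and Poincar\'e's inequality, for each $Q\in\mathcal Q$ there is $a_Q=(R_Q,b_Q)\in SO(d)\times\R^d$ with
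\begin{equation}\label{eq:local}
\int_Qf_{a_Q}\dx\le C\eps_Q\,.
\end{equation}

\step{2}{Chains} If $Q,Q'\in\mathcal Q$ intersect, then $\Ld(Q\cap Q')\ge h^d$. Integrating the first inequality in \eqref{eq:triangle} over $Q\cap Q'$ and using \eqref{eq:local}, we get
\[
|a_Q-a_{Q'}|^2\le C_\Omega h^{-d}(\eps_Q+\eps_{Q'})\,.
\]
Call two cubes equivalent if they are joined by a chain in $\mathcal Q$ whose consecutive members intersect. Fix one cube in each equivalence class, and let $Q^*$ be the one in the class of $Q$. A shortest chain from $Q$ to $Q^*$ contains no cube twice. The Cauchy--Schwarz inequality along this chain and \eqref{eq:count} yield
\begin{equation}\label{eq:chain}
|a_Q-a_{Q^*}|^2\le C_\Omega\,\#\mathcal Q\;h^{-d}\sum\nolimits_{Q'\in\mathcal Q}\eps_{Q'}\le C_\Omega h^{-2d}\eps\,.
\end{equation}
The unions of the cubes in different classes are disjoint open sets. Thus each connected set $\tilde\Omega_j$ is covered by a single class, and we define $(R_j,b_j):=a_{Q^*}$ for the fixed cube $Q^*$ of that class.

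\step{3}{Global estimates} Since the sets $\tilde\Omega_j$ are disjoint, the left-hand sides of \eqref{eq:rig}(ii) and (iii) add up to at most
\[
\sum\nolimits_{Q\in\mathcal Q}\int_Qf_{a_{Q^*}}\dx\le C\eps+C_\Omega h^{-2d}\eps\le C_\Omega h^{-2d}\eps\,,
\]
where we used \eqref{eq:triangle}--\eqref{eq:chain}. Next, any $R,S\in SO(d)$ satisfy $\sym(R^TS-\Id)=-\frac12(S-R)^T(S-R)$. Therefore,
\[
\big|\sym(R_{Q^*}^T\nabla y-\Id)\big|\le|\nabla y-R_Q|+\tfrac12|R_Q-R_{Q^*}|^2\qquad\text{a.e.\ in }Q\,.
\]
We square, integrate over $Q$, and sum over $\mathcal Q$. By \eqref{eq:count}--\eqref{eq:chain}, the left-hand side of \eqref{eq:rig}(i) is at most $C\eps+C_\Omega h^{-4d}\eps^2$. As $h=\eta^3\gamma^{1/q}/(2\sqrt d)$, all three estimates follow, after enlarging $C_0$ if necessary.
\end{proof}

\subsection{Thickening of sets}\label{sec:thick}

We remain in the setting of Theorem \ref{thm:main}. If $\partial E\cap\Omega=\emptyset$, then $E_{\eta,\gamma}:=E$ satisfies Proposition \ref{prop:thick}: as $\rho<\eta_0$, the balls in \eqref{eq:room} lie in $\Omega$, so they miss $\partial E$ and, being connected, also $\overline E$. From now on we assume $\partial E\cap\Omega\ne\emptyset$, so that $\mathcal F:=\Fs(E)>0$. For $x\in\Omega$ we define
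\begin{equation}\label{eq:width}
\delta(x):=\dist(x,E)\,,\qquad\sigma(x):=\min\{r,\ \eta\dist(x,\partial\Omega)\}\,,\qquad\text{where }r:=\eta^2\gamma^{1/q}\,.
\end{equation}
The function $\sigma$ is positive and $\eta$-Lipschitz. It is the width of the layer
\[
T:=\{x\in\Omega\colon 0<\delta(x)<\sigma(x)\}\,.
\]
The function $\delta$ is $1$-Lipschitz, with $|\nabla\delta|=1$ a.e.\ in $T$. Curvature enters only through the next lemma, which is proved in Subsection \ref{sec:tube}.

\begin{lemma}[Tube estimate]\label{lem:tube}
We have
\[
\int_T\frac{\varphi(\nabla\delta)}{\sigma}\dx\le(1+2\eta)^{d+1}\mathcal F\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
Consider the locally Lipschitz function $u:=\min\{\delta/\sigma,1\}$ on $\Omega$.

\step{1}{Volume of the layer and variation of $u$} We have $\nabla u=0$ a.e.\ in $\Omega\setminus T=\{u=0\}\cup\{u=1\}$. Almost everywhere in $T$ we have $1\le L\varphi(\nabla\delta)$, and thus
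\[
\varphi(\nabla u)=\frac{\varphi(\nabla\delta-u\nabla\sigma)}{\sigma}\le\frac{\varphi(\nabla\delta)+L\eta}{\sigma}\le(1+L^2\eta)\frac{\varphi(\nabla\delta)}{\sigma}\,,\qquad 1\le Lr\,\frac{\varphi(\nabla\delta)}{\sigma}\,.
\]
Lemma \ref{lem:tube} and $2^{d+1}L\eta\le1$ now give
\begin{equation}\label{eq:two}
\int_\Omega\varphi(\nabla u)\dx\le(1+L^2\eta)(1+2\eta)^{d+1}\mathcal F\,,\qquad\Ld(T)\le2^{d+1}Lr\mathcal F\le\eta\gamma^{1/q}\mathcal F\,.
\end{equation}

\step{2}{Choice of a level set} By mollification, see \eqref{eq:smooth}, there is $v\in C^\infty(\Omega)$ with
\[
\sup\nolimits_\Omega|v-u|\le\eta\,,\qquad\int_\Omega\varphi(\nabla v-\nabla u)\dx\le\eta\mathcal F\,.
\]
By the coarea formula \eqref{eq:coarea} and Sard's theorem, $v$ has a regular value $s\in(2\eta,1-\eta)$ such that
\[
\int_{\{v=s\}}\varphi\Big(\frac{\nabla v}{|\nabla v|}\Big)\dH\le\frac1{1-3\eta}\int_\Omega\varphi(\nabla v)\dx\le(1+C_0\eta)\mathcal F\,.
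\]
The last step, with $C_0=C_0(d,L)$, uses \eqref{eq:two} and $\eta\le1/8$. (If $\mathcal F=+\infty$, any regular value in this interval will do.) We set
\[
E_{\eta,\gamma}:=\{x\in\Omega\colon v(x)<s\}\,.
\]
Since $s$ is regular, $\partial E_{\eta,\gamma}\cap\Omega=\{v=s\}$ is a $C^\infty$-hypersurface with outer normal $\nabla v/|\nabla v|$. This proves \eqref{eq:set}(ii).

\step{3}{Proof of \eqref{eq:set}(i) and \eqref{eq:room}} From $|v-u|\le\eta$ and $2\eta<s<1-\eta$ we obtain
\[
E\subset\{u\le\eta\}\subset E_{\eta,\gamma}\subset\{u<1\}=E\cup(\partial E\cap\Omega)\cup T\,.
\]
As $\partial E\cap\Omega$ is a Lebesgue null set, the volume bound follows from \eqref{eq:two}. The bound on the Hausdorff distance holds because $\delta<r\le\eta\gamma^{1/q}$ on $\{u<1\}$. Finally, let $x\in\tilde\Omega\setminus E_{\eta,\gamma}$. Then $\dist(x,\partial\Omega)\ge\eta$, so $B_\rho(x)\subset\Omega$ and $\sigma(x)=r$. Moreover, $u(x)>\eta$, and hence $\delta(x)>\eta r=\rho$. This shows \eqref{eq:room}.
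\end{proof}

\subsection{The tube estimate: Proof of Lemma \ref{lem:tube}}\label{sec:tube}

Let $\Sigma$ be the relatively open part of $\partial E\cap\Omega$ along which $E$ lies on one side only. On $\Sigma$, the outer normal $\nu_E$ is of class $C^1$, and so is the map
\[
\Phi\colon\Sigma\times\R\to\R^d\,,\qquad\Phi(p,t):=p+t\nu_E(p)\,.
\]
Its differential multiplies the $i$-th principal direction by $1+t\kappa_i(p)$ and sends the $t$-direction to $\nu_E(p)$. Hence, for $t\ge0$, its Jacobian satisfies
\begin{equation}\label{eq:jac}
J\Phi(p,t)=\prod\nolimits_{i=1}^{d-1}|1+t\kappa_i(p)|\le\big(1+t|\bm A(p)|\big)^{d-1}\,.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
We apply the area formula to $\Phi$ on
\[
D:=\{(p,t)\in\Sigma\times\R\colon 0<t<(1+2\eta)\sigma(p)\}\,.
\]

\step{1}{Nearest points} Let $x\in T$ be a point where $\delta$ is differentiable. Put $t:=\delta(x)$ and choose $p\in\overline E$ with $|x-p|=t$. Since $t<\sigma(x)<\dist(x,\partial\Omega)$, we have $p\in\Omega$. The ball $B_t(x)$ is disjoint from $\overline E$ and touches it at $p$. Therefore $p\in\Sigma$ and $x=\Phi(p,t)$. Along the segment from $x$ to $p$, the $1$-Lipschitz function $\delta$ decreases with unit speed, which forces $\nabla\delta(x)=\nu_E(p)$. Furthermore, $|\sigma(p)-\sigma(x)|\le\eta t\le\eta\sigma(x)$, so that
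\[
t<\sigma(x)\le\frac{\sigma(p)}{1-\eta}\le(1+2\eta)\sigma(p)\,,\qquad\sigma(p)\le(1+2\eta)\sigma(x)\,.
\]
Thus a.e.\ $x\in T$ equals $\Phi(p,t)$ for some $(p,t)\in D$ with
\[
\frac{\varphi(\nabla\delta(x))}{\sigma(x)}\le(1+2\eta)\frac{\varphi(\nu_E(p))}{\sigma(p)}\,.
\]
By the area formula \eqref{eq:area},
\begin{equation}\label{eq:pull}
\int_T\frac{\varphi(\nabla\delta)}{\sigma}\dx\le(1+2\eta)\int_D\frac{\varphi(\nu_E(p))}{\sigma(p)}\,J\Phi(p,t)\,\mathrm dt\dH(p)\,.
\end{equation}

\step{2}{Bound on the Jacobian} Let $(p,t)\in D$ and $m:=\max\{1,\eta\gamma^{1/q}|\bm A(p)|\}$. As $t\le2r=2\eta^2\gamma^{1/q}$, we have $1+t|\bm A(p)|\le(1+2\eta)m$. Since $q\ge d-1\ge1$, \eqref{eq:jac} gives
\[
J\Phi(p,t)\le(1+2\eta)^{d-1}m^q\le(1+2\eta)^{d-1}\big(1+\eta\gamma|\bm A(p)|^q\big)\,.
\]
We insert this in \eqref{eq:pull} and integrate in $t$. The factor $\sigma(p)$ cancels, and we find
\[
\int_T\frac{\varphi(\nabla\delta)}{\sigma}\dx\le(1+2\eta)^{d+1}\int_\Sigma\varphi(\nu_E)\big(1+\eta\gamma|\bm A|^q\big)\dH\le(1+2\eta)^{d+1}\mathcal F\,,
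\]
because $\eta\varphi(\nu_E)\le\eta L\le1$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. The version with mean curvature needs one more observation.

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Only Lemma \ref{lem:tube} has to be checked. In Step 1 of its proof, $p$ minimizes $z\mapsto\frac12|z-x|^2$ on $\Sigma$. The Hessian of this function at $p$ has the eigenvalues $1+t\kappa_i(p)$, which are therefore nonnegative. So \eqref{eq:pull} holds with $D$ replaced by
\[
D':=\{(p,t)\in D\colon1+t\kappa_i(p)\ge0\text{ for all }i\}\,.
\]
On $D'$, the inequality of arithmetic and geometric means yields
\[
J\Phi(p,t)\le\Big(1+\frac{t\bm H(p)}{d-1}\Big)^{d-1}\le\big(1+t|\bm H(p)|\big)^{d-1}\,.
\]
With this in place of \eqref{eq:jac}, Step 2 applies with $|\bm H|$ instead of $|\bm A|$.
\end{proof}

\appendix

\section{Some standard tools}\label{sec:app}

\subsection{Area and coarea formulas}

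Let $M$ be a $d$-dimensional $C^1$-submanifold of a Euclidean space and let $\Phi\in C^1(M;\R^d)$, not necessarily injective. For a Borel set $D\subset M$ and a Borel function $g\colon D\to[0,+\infty]$, the area formula reads
\begin{equation}\label{eq:area}
\int_{\R^d}\ \sum_{z\in D\cap\Phi^{-1}(x)}g(z)\dx=\int_Dg\,J\Phi\,\mathrm d\mathcal H^d\,.
\end{equation}
For $v\in C^\infty(\Omega)$, Sard's theorem states that a.e.\ $s\in\R$ is a regular value, i.e., $\nabla v\ne0$ on $\{v=s\}$. For any norm $\varphi$, the coarea formula gives
\begin{equation}\label{eq:coarea}
\int_\Omega\varphi(\nabla v)\dx=\int_\R\int_{\{v=s\}}\varphi\Big(\frac{\nabla v}{|\nabla v|}\Big)\dH\,\mathrm ds\,.
\end{equation}
Both formulas can be found in \cite[Chapter 2]{AFP}.

\subsection{Smooth approximation}

For every locally Lipschitz $u\colon\Omega\to\R$ and every $\tau>0$ there is $v\in C^\infty(\Omega)$ with
\begin{equation}\label{eq:smooth}
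\sup\nolimits_\Omega|v-u|+\int_\Omega|\nabla v-\nabla u|\dx\le\tau\,.
\end{equation}
This is the construction of {\sc Meyers and Serrin} \cite{MS}. Take a locally finite cover of $\Omega$ by open sets $U_k\subset\subset\Omega$, $k\ge1$, and a partition of unity $\zeta_k\in C_c^\infty(U_k)$. Each $\zeta_ku$ is Lipschitz with compact support in $U_k$. It thus has a mollification $v_k\in C^\infty_c(U_k)$ with
\[
\|v_k-\zeta_ku\|_{L^\infty}+\|\nabla v_k-\nabla(\zeta_ku)\|_{L^1}\le2^{-k}\tau\,,
\]
and $v:=\sum_kv_k$ satisfies \eqref{eq:smooth}.

\end{document}
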